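\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition2}{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
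\newcommand{\op}{\mathrm{op}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\map}{map}

\begin{document}
\title{Exact dg categories of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Chen proved that the homotopy category of an exact dg category is extriangulated. We show that this still holds when the conflations are only homotopy exact to order $2$, a condition in cohomological degrees $0$ and $-1$, and that order $1$ is not enough. We then determine the order of exactness which forces an extriangulated category of global dimension $d\geq1$ to be algebraic. It is $2d+1$ in general, and $d+1$ in the presence of enough projectives or enough injectives. Both bounds are optimal for every $d$.
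\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper measures the distance between exact dg categories and extriangulated categories. We interpolate between the two by a notion of \emph{exact dg category of order $n$} and obtain a chain of classes of extriangulated categories
\[
\{\text{algebraic}\}=\mathsf E_\infty\subset\cdots\subsetneq\mathsf E_3\subsetneq\mathsf E_2\subsetneq\mathsf E_1=\{\text{all}\}.
\]
We find the exact place where this chain becomes stationary when the global dimension is bounded.

Extriangulated categories were defined by Nakaoka--Palu \cite{NP1} as a common framework for exact and triangulated categories. Chen \cite{Ch1} defined exact dg categories by transposing Quillen's axioms to homotopy short exact sequences. His main result \cite[Theorem 4.26]{Ch1} equips $H^0(\A)$ with an extriangulated structure for each exact dg category $\A$. The categories so obtained are called \emph{algebraic}. The counterpart for exact $\infty$-categories is in \cite{NP2}.

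Homotopy exactness is a condition in all non-positive degrees, and it is usually destroyed when the morphism complexes are truncated. We replace it by a condition in finitely many degrees. Recall that an \emph{h-complex} in $\A$ consists of closed morphisms $A\xto fB\xto gC$ of degree $0$ and a morphism $h\colon A\to C$ of degree $-1$ with $\dd h=-gf$.

\begin{definition2}[Definition \ref{def:order}]
An h-complex is \emph{left exact to order $n$} if, for each object $X$, the canonical map
\[
\A(X,A)\longrightarrow\Sigma^{-1}\Cone\bigl(\A(X,B)\to\A(X,C)\bigr)
\]
is bijective on $H^i$ for $1-n<i\leq0$ and surjective on $H^{1-n}$. It is \emph{exact to order $n$} if the dual condition holds as well.
\end{definition2}

An \emph{exact structure of order $n$} is a class of such h-complexes subject to Quillen's axioms, cf.~Definition~\ref{def:exact}. For $n=\infty$ this is Chen's notion. Our first result extends his theorem to the lowest possible order.

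\begin{theoremA}[Theorem \ref{thm:A}, Example \ref{ex:basic}]
Let $\A$ be an exact dg category of order $n\geq2$. Then $H^0(\A)$ carries a canonical extriangulated structure, whose conflations are the images of those of $\A$. This is false for $n=1$.
\end{theoremA}

For $n\geq2$ we call $\A$ an \emph{enhancement of order $n$} of $H^0(\A)$, and we write $\mathsf E_n$ for the class of extriangulated categories having one. By convention, every extriangulated category has an enhancement of order $1$. Our second result says when an enhancement of finite order can be traded for an exact dg category. Global dimension is meant in the sense of Gorsky--Nakaoka--Palu \cite{GNP}.

\begin{theoremB}[Theorems \ref{thm:B1} and \ref{thm:B2}]
Let $\C$ be an extriangulated category of global dimension at most $d$, where $d\geq1$, with an enhancement of order $n$. Then $\C$ is algebraic in each of the following cases:
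\begin{itemize}
\item[1)] $n\geq2d+1$;
\item[2)] $n\geq d+1$, and $\C$ has enough projectives or enough injectives.
\end{itemize}
\end{theoremB}

It follows from the proof that an algebraic extriangulated category of global dimension $d$ is the homotopy category of an exact dg category with cohomology in degrees $[-2d,0]$. This interval cannot be shortened, cf.~Corollary~\ref{cor:amplitude}.

One might expect the assumption on projectives in case 2) to be removable. It is not: neither bound in Theorem~B can be lowered.

\begin{theoremC}[Theorem \ref{thm:C}]
Let $k$ be a field and $p,q\geq0$ integers with $p+q\geq1$. There is a $k$-linear extriangulated category $\C_{p,q}$ of global dimension $\max(p,q)$ which has an enhancement of order $p+q$, but is not equivalent to an extension-closed subcategory of the homotopy category of any stable $\infty$-category. In particular, it is not algebraic. It has enough injectives if $p=0$ and enough projectives if $q=0$.
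\end{theoremC}

Thus $\C_{d,d}$ shows that case 1) is optimal, and $\C_{d,0}$ and $\C_{0,d}$ do the same for case 2). Moreover, $\C_{n,0}$ lies in $\mathsf E_n$ but not in $\mathsf E_{n+1}$, so that Theorem~A covers strictly more extriangulated categories than its case $n=\infty$. The examples are constructed in ZFC and are uncountable. We do not know whether the bounds improve for countable categories, nor whether $\bigcap_{n<\infty}\mathsf E_n=\mathsf E_\infty$ without a bound on the global dimension.

Let us indicate the closest earlier work. Truncated enhancements of \emph{triangulated} categories were studied by Baues--Muro \cite{BM} and by Rizzardo--Van den Bergh \cite{RV}, who proved that pretriangulated $A_n$-categories have triangulated homotopy categories for large $n$. Our exactness condition is a dg form of Raptis's weak limits of order $n-1$ \cite{Rap}. He used these to discuss the stable $n$-categories conjectured by Antieau \cite{Ant}. Triangulated categories without enhancement appear in \cite{MSS,RV}; like all non-zero triangulated categories, they have infinite global dimension. The $n$-exact dg categories of Mochizuki--Nakaoka \cite{MN} are a different notion, in which $n$ governs the length of the conflations.

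As for methods, our bifunctor $\EE$ is defined as in \cite{Ch1}. The use of total complexes and defects follows Enomoto \cite{Eno}, Chen \cite{Ch2} and Ogawa \cite{Oga}. Localization at effaceable modules underlies the embedding theorems of \cite{Kel,Kle,Ch2}. Bounds relating homological dimension to a range of homotopical information are familiar, in another setting, from Franke's algebraicity conjecture, cf.~\cite{PP}. Theorem~C relies on Mitchell's theorem on derived limits \cite{Mit}.

Here is the plan. Section~\ref{sec:rec} fixes notation. Section~\ref{sec:exact} introduces exact structures of finite order and proves Theorem~A. Section~\ref{sec:dim} proves Theorem~B, and Section~\ref{sec:ex} constructs the examples of Theorem~C. Categories are small, apart from categories of modules and their quotients. References to \cite{Ch1} follow the numbering of its first version.

\section{Recollections on homotopy complexes and extriangulated categories}\label{sec:rec}

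\subsection{Homotopy complexes}
We work over a commutative ring $k$. Let $\A$ be a dg category such that $\C=H^0(\A)$ is additive. Everything below depends only on $\tau_{\leq0}\A$ and is invariant under quasi-equivalences. So we assume that the morphism complexes of $\A$ vanish in positive degrees. When convenient, we also assume that $Z^0(\A)$ is additive, or that a given quasi-functor is a dg functor.

We identify objects of $\A$ with representable modules. The derived category $\D(\A)$ has its standard t-structure $(\D^{\leq0},\D^{\geq0})$, with heart $\Mod\C$. Between dg modules, $\Hom$ is taken in the derived category.

An h-complex is written $\xi=(A\xto fB\xto gC,h)$, and the data of $\xi'$ carry primes. A \emph{morphism} $\varphi\colon\xi\to\xi'$ is a homotopy class of tuples $(a,b,c,s_1,s_2,t)$, where $a\colon A\to A'$, $b\colon B\to B'$ and $c\colon C\to C'$ have degree $0$ and
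\[
\dd s_1=f'a-bf,\qquad \dd s_2=g'b-cg,\qquad \dd t=ch-h'a-s_2f-g's_1,
\]
cf.~\cite[Definition 3.14]{Ch1}. We call $(a,b,c)$ the \emph{components} and $(a,c)$ the \emph{ends} of $\varphi$, and regard them as morphisms of $\C$. Their representatives in $\A$ may be chosen at will. We use the following facts.
\begin{itemize}
\item[(H1)] A morphism is invertible if and only if its components are. An h-complex can be transported along isomorphisms of its terms in $\C$. See \cite[Proposition 3.15, Lemma 3.27]{Ch1}.
\item[(H2)] For $u\colon B\to A'$ and $v\colon C\to B'$ of degree $0$, the tuple
\[
(uf,\ f'u+vg,\ g'v,\ vh,\ -h'u,\ 0)
\]
is a morphism $\xi\to\xi'$. It can be added to any given morphism to adjust its components.
\end{itemize}

\subsection{Total complexes}
The \emph{total complex} $T_\xi$ is the twisted complex on $\Sigma^2A\oplus\Sigma B\oplus C$ given by $f$, $g$ and $h$. It fits into triangles
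\begin{equation}\label{eq:tri}
\Cone(f)\to C\to T_\xi\to\Sigma\Cone(f),\qquad
\Sigma A\to\Cone(g)\to T_\xi\to\Sigma^2A .
\end{equation}
Since $\A$ vanishes in positive degrees, the closed morphisms $T_\xi\to T_{\xi'}$ of degree $0$ are, up to signs, the tuples above. Hence every element of $\Hom(T_\xi,T_{\xi'})$ is induced by a tuple $\varphi$; we denote it by $T_\varphi$. If $T_\varphi$ and two components of $\varphi$ are invertible, then so is the third component.

The \emph{defects} of $\xi$ are the $\C$-modules
\[
\df\xi=\cok\,\C(-,g)=H^0T_\xi,\qquad
\df^\vee\xi=\cok\,\C(f,-)=\Hom(T_\xi,\Sigma^2-).
\]
A morphism with ends $(a,c)$ induces $\df\xi\to\df\xi'$ via $c$, and $\df^\vee\xi'\to\df^\vee\xi$ via $a$.

\begin{definition}\label{def:order}
Let $1\leq n\leq\infty$. The h-complex $\xi$ is \emph{left exact to order $n$} if $H^iT_\xi=0$ for $-n\leq i\leq-1$. It is \emph{right exact to order $n$} if $\Hom(T_\xi,\Sigma^jY)=0$ for all $Y\in\A$ and $2-n\leq j\leq1$. It is \emph{exact to order $n$} if both conditions hold.
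\end{definition}

By \eqref{eq:tri}, this agrees with the definition in the introduction. For $n=\infty$ it is Chen's homotopy exactness \cite[Lemma 3.20]{Ch1}. The duality $\Sigma^2\mathrm{RHom}(-,\A)$ takes $T_\xi$ to the total complex of the opposite h-complex in $\A^{\op}$, and exchanges the two conditions. If $\xi$ is right exact to order $1$, then $g$ is a weak cokernel of $f$ in $\C$.

\subsection{Extriangulated categories}\label{sub:extri}
For the axioms (ET1)--(ET4)$^{\op}$ of an extriangulated category $(\C,\EE,\mathfrak s)$ we refer to \cite{NP1}. The higher extension bimodules are the tensor powers $\EE^r=\EE\otimes_\C\cdots\otimes_\C\EE$. Each conflation induces long exact sequences of the $\EE^r$ in both variables \cite[Theorem 3.5]{GNP}. The \emph{global dimension} is at most $d$ if $\EE^{d+1}=0$. In this case, $\EE^d(C,-)$ takes deflations to surjections, and dually. If there are enough projectives, then $d$-th syzygies are projective.

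An extriangulated category is algebraic if and only if it is equivalent to an extension-closed subcategory of $H^0(\T)$ for a pretriangulated dg category $\T$, cf.~\cite[4.7, 4.8]{Ch1} and \cite[Theorem A]{Ch2}. Such an equivalence is given by a fully faithful additive functor $\Phi\colon\C\to H^0(\T)$ and a natural isomorphism $\gamma\colon\EE(C,A)\to\Hom(\Phi C,\Sigma\Phi A)$ which take each conflation, with its class, to a distinguished triangle.

\section{Exact dg categories of finite order}\label{sec:exact}

\subsection{Exact structures}
\begin{definition}\label{def:exact}
An \emph{exact structure of order $n$} on $\A$ is a class $\Sc$ of h-complexes which are exact to order $n$, satisfying the axioms below. Its members are called \emph{conflations}. The images in $\C$ of their first and second morphisms are called \emph{inflations} and \emph{deflations}.
\begin{itemize}
\item[(E0)] The class $\Sc$ is closed under isomorphisms and finite direct sums. It contains $A\xto1A\to0$ and $0\to A\xto1A$ for each $A$.
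\item[(E1)] Inflations are closed under composition, and so are deflations.
\item[(E2)] For each conflation $\xi$ and each $c\colon C'\to C$, there is a morphism of conflations $\xi'\to\xi$ with ends $(1,c)$.
\item[(E2$^{\op}$)] For each conflation $\xi$ and each $a\colon A\to A'$, there is a morphism of conflations $\xi\to\xi'$ with ends $(a,1)$.
\end{itemize}
We call $(\A,\Sc)$ an \emph{exact dg category of order $n$}.
\end{definition}

By (H1), inflations and deflations are stable under isomorphisms of arrows in $\C$. It also suffices to check (E2) and (E2$^{\op}$) on one conflation in each isomorphism class.

\begin{example}\label{ex:basic}
a) An exact dg category in Chen's sense has order $\infty$, by \cite[Propositions 3.34 and 4.9]{Ch1}. A structure of order $n$ is also one of each smaller order.

b) Let $\A$ have order $n<\infty$, and let $\tau_{>-n}\A$ be its quotient by the dg ideal $\tau_{\leq-n}\A$. The induced map of total complexes has its fibre in degrees $\leq-n$, so it is surjective on $H^i$ for $i\geq-n$. Hence conflations remain exact to order $n$. Their isomorphism closure is an exact structure of order $n$ on $\tau_{>-n}\A$.

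c) Let $\A$ be the category of finite-dimensional vector spaces over a field $k$. The sequences $A\to B\to C$ which are exact at $B$ form an exact structure of order $1$: for (E2), take $A\to B\times_CC'\to C'$. This class contains $0\to0\to k$. In an extriangulated category, a conflation with first term $0$ splits. So Theorem~A fails for $n=1$.
\end{example}

In the rest of this section, $(\A,\Sc)$ has order $n\geq2$. Each statement has a dual, which we use freely.

\subsection{Some diagram lemmas}
\begin{lemma}\label{lem:ff}
Let $\xi$ and $\xi'$ be h-complexes.
\begin{itemize}
\item[a)] If $\xi'$ is left exact to order $2$, then $\Hom(T_\xi,T_{\xi'})\to\Hom(\df\xi,\df\xi')$ is bijective. If $\xi$ is right exact to order $2$, then $\Hom(T_\xi,T_{\xi'})\to\Hom(\df^\vee\xi',\df^\vee\xi)$ is bijective.
\item[b)] If $\xi$ is right exact to order $2$, then each pair $(a,b)$ with $f'a=bf$ in $\C$ extends to the components $(a,b,c)$ of a morphism $\xi\to\xi'$.
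\item[c)] If $\xi$ is right exact to order $2$ and $f$ is an inflation, then $\xi$ is a conflation.
\end{itemize}
\end{lemma}
\begin{proof}
a) The fibre of $T_{\xi'}\to\df\xi'$ lies in $\D^{\leq-3}$, and $\Hom(T_\xi,\D^{\leq-3})=0$. Therefore
\[
\Hom(T_\xi,T_{\xi'})=\Hom(T_\xi,\df\xi')=\Hom(\df\xi,\df\xi').
\]
The second assertion is dual.

b) The morphism $a$ induces a map $\df^\vee\xi'\to\df^\vee\xi$. By a), it comes from a morphism with components $(a_1,b_1,c_1)$. Then $a-a_1$ factors through $f$, so by (H2) we may assume $a_1=a$. Now $(b-b_1)f=0$, so $b-b_1$ factors through $g$. We apply (H2) again.

c) Let $\xi'$ be a conflation with inflation $f$. By b), there is $\varphi\colon\xi\to\xi'$ with components $(1,1,c)$. It induces the identity of $\df^\vee\xi=\df^\vee\xi'$, so $T_\varphi$ is invertible by a). Hence $c$ is invertible, and so is $\varphi$.
\end{proof}

\begin{lemma}\label{lem:univ}
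Let $\psi\colon\xi'\to\xi$ be a morphism of conflations with ends $(1,c)$.
\begin{itemize}
\item[a)] The map $\df\xi'\to\df\xi$ is injective.
\item[b)] If there is a morphism of conflations $\chi\colon\eta\to\xi$ with ends $(a,cx)$, then there is a morphism $\eta\to\xi'$ with ends $(a,x)$.
\item[c)] If $c=1$, then $\psi$ is invertible.
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $x\colon X\to C'$ represent an element of the kernel. Choose a morphism of conflations $\varphi\colon\xi''\to\xi'$ with ends $(1,x)$. Since $\df\xi''$ is generated by $1_X$, the composite $\psi\varphi$ vanishes on it. So $T_{\psi\varphi}=0$ by Lemma~\ref{lem:ff}~a). But the first end of $\psi\varphi$ is $1$, so it induces a surjection $\df^\vee\xi\to\df^\vee\xi''$. Thus $\df^\vee\xi''=0$, and $T_{\xi''}=0$ by the same lemma. Hence $\df\xi''=0$, and $x$ represents $0$.

b) As $cx$ induces a map $\df\eta\to\df\xi$, part a) shows that $x$ induces a map $\df\eta\to\df\xi'$. By Lemma~\ref{lem:ff}~a) and (H2), this map comes from a morphism $\varphi\colon\eta\to\xi'$ with ends $(a_1,x)$. Now $\psi\varphi$ and $\chi$ agree on $\df\eta$, so $T_{\psi\varphi}=T_\chi$. Passing to $\df^\vee$, we see that $a-a_1$ factors through the inflation of $\eta$. We conclude by (H2).

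c) By a), the map $\df\xi'\to\df\xi$ is bijective. So $T_\psi$ is invertible, and hence so is the middle component of $\psi$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $\varphi=(a,b,1,s_1,s_2,t)\colon\xi\to\xi'$ be a morphism of conflations. Then
\[
\square_\varphi=\bigl(A\xto{[f,\,-a]^{\intercal}}B\oplus A'\xto{[b,\,f']}B',\ s_1\bigr)
\]
is a conflation. Its total complex is the cone of $\Cone(f)\to\Cone(f')$.
\end{lemma}
\begin{proof}
The last assertion is clear. Since the third component of $\varphi$ is $1$, it gives a triangle $T_{\square_\varphi}\to T_\xi\to T_{\xi'}\to\Sigma T_{\square_\varphi}$. Consider the exact sequence
\[
\Hom(T_\xi,\Sigma^jY)\to\Hom(T_{\square_\varphi},\Sigma^jY)\to\Hom(T_{\xi'},\Sigma^{j+1}Y)\to\Hom(T_\xi,\Sigma^{j+1}Y).
\]
For $j=0$, the first and third terms vanish. For $j=1$, the first term vanishes and the last map is injective, by the dual of Lemma~\ref{lem:univ}~a). So $\square_\varphi$ is right exact to order $2$. Its first morphism is the composite of the inflations $[1,-a]^{\intercal}$ and $f\oplus1$. Now apply Lemma~\ref{lem:ff}~c).
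\end{proof}

For $n=\infty$, this lemma and its dual show that (E2$^{\op}$) and (E2) provide homotopy pushouts and pullbacks. So the exact structures of order $\infty$ are precisely those of \cite[Definition 4.1]{Ch1}.

\subsection{The bifunctor $\EE$}
Call two conflations \emph{equivalent} if there is a morphism between them with ends $(1,1)$. By Lemma~\ref{lem:univ}~c), this is an equivalence relation. Let $\EE(C,A)$ be the set of classes $[\xi]$ of conflations with first term $A$ and last term $C$.

By Lemma~\ref{lem:univ}~b), the class of the conflation $\xi'$ in (E2) depends only on $[\xi]$ and $c$. We denote it by $c^*[\xi]$, and define $a_*[\xi]$ dually. Both operations are functorial. Again by Lemma~\ref{lem:univ}~b), we have
\begin{equation}\label{eq:crit}
a_*[\xi]=c^*[\xi']\iff\text{there is a morphism $\xi\to\xi'$ with ends $(a,c)$.}
\end{equation}
Applied to the composite of the morphisms in (E2) and (E2$^{\op}$), this gives $a_*c^*=c^*a_*$.

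\begin{lemma}\label{lem:add}
The bifunctor $\EE$ lifts to a biadditive functor with values in abelian groups. The zero classes are those of the split conflations, and $[\xi_1\oplus\xi_2]=[\xi_1]\oplus[\xi_2]$.
\end{lemma}
\begin{proof}
A conflation with first term $0$ maps to $0\to C\xto1C$ with components $(0,g,1)$. So $\EE(C,0)$ is a point. Let $p_i\colon A_1\oplus A_2\to A_i$ be the projections and $\Delta\colon C\to C\oplus C$ the diagonal. The map
\[
(p_{1*},p_{2*})\colon\EE(C,A_1\oplus A_2)\to\EE(C,A_1)\times\EE(C,A_2)
\]
takes $\Delta^*[\xi_1\oplus\xi_2]$ to $([\xi_1],[\xi_2])$. If $[\xi]$ has the same image, then the morphisms $\xi\to\xi_i$ with ends $(p_i,1)$ combine into a morphism $\xi\to\xi_1\oplus\xi_2$ with ends $(1,\Delta)$. So $[\xi]=\Delta^*[\xi_1\oplus\xi_2]$.

Thus $\EE(C,-)$ preserves finite products, and dually so does $\EE(-,A)$. Each variable therefore induces an abelian group structure, and the two agree by the Eckmann--Hilton argument. The last two assertions follow from \eqref{eq:crit}, applied to the inclusion of $0\to C\to C$ into a split conflation and to the projections $\xi_1\oplus\xi_2\to\xi_i$.
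\end{proof}

\subsection{The canonical extriangulated structure}
Let $\mathfrak s([\xi])$ be the class of the sequence $A\to B\to C$ in $\C$. It is well defined by Lemma~\ref{lem:univ}~c).

\begin{theorem}\label{thm:A}
The triple $(H^0(\A),\EE,\mathfrak s)$ is an extriangulated category.
\end{theorem}
\begin{proof}
By \eqref{eq:crit} and Lemma~\ref{lem:add}, $\mathfrak s$ is an additive realization of $\EE$. Axiom (ET3) follows from Lemma~\ref{lem:ff}~b) and \eqref{eq:crit}. By duality, it remains to prove (ET4).

Let $\xi_1=(A\xto fB\xto xD,h_1)$ and $\xi_2=(B\xto gC\xto yF,h_2)$ be conflations. By (E2$^{\op}$), there are a conflation $\xi_3=(D\xto iE\xto jF,h_3)$ and a morphism $\varphi=(x,r,1,s_1,s_2,t)\colon\xi_2\to\xi_3$. Thus
\[
\dd s_1=ix-rg,\qquad\dd s_2=jr-y,\qquad\dd t=h_2-h_3x-s_2g-js_1 .
\]
These equations show that $\eta=(A\xto{gf}C\xto rE,\ ih_1+s_1f)$ is an h-complex, and that we have morphisms
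\[
\alpha=(1,g,i,0,-s_1,0)\colon\xi_1\to\eta,\qquad
\beta=(f,1,j,0,-s_2,-h_3h_1-tf)\colon\eta\to\xi_2 .
\]
The first component of $\alpha$ is $1$, so the cone of $T_\alpha$ is $T_{\square_\varphi}$. By Lemma~\ref{lem:square}, it follows that $\eta$ is right exact to order $2$. As $gf$ is an inflation, $\eta$ is a conflation by Lemma~\ref{lem:ff}~c). Now \eqref{eq:crit} gives
\[
[\xi_3]=x_*[\xi_2],\qquad i^*[\eta]=[\xi_1],\qquad f_*[\eta]=j^*[\xi_2].
\]
Together with the equalities $ix=rg$ and $jr=y$ in $\C$, this is (ET4).
\end{proof}

\begin{remark}
The functor $\A\to\tau_{>-2}\A$ induces a bijection on $\EE$. It is injective because a class vanishes if and only if its deflation splits in $\C$. It is surjective by Example~\ref{ex:basic}~b) and \eqref{eq:crit}. So the extriangulated structure depends only on the image of $\Sc$ in a dg category with cohomology in degrees $-1$ and $0$.
\end{remark}

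\section{Finite global dimension}\label{sec:dim}

In this section, $\A$ is an exact dg category of order $n$, with $2\leq n<\infty$, and $\C=H^0(\A)$ has global dimension at most $d$, where $d\geq1$.

\subsection{Effaceable modules}
A right $\C$-module $M$ is \emph{effaceable} if each element of each $M(C)$ is killed by some deflation $B\to C$. By (E1), these modules form a Serre subcategory closed under direct sums. By (E2), it contains the defects of conflations. For left modules, one uses inflations.

\begin{lemma}\label{lem:vanish}
Let $m\geq d+1$ and let $Q$ be a dg $\A$-module with effaceable cohomology. Suppose that $\Hom(T_\xi,\Sigma^jQ)=0$ for all conflations $\xi$ and $1-m\leq j\leq0$. Then $H^jQ=0$ for $d-m\leq j\leq0$.
\end{lemma}
\begin{proof}
Let $1-m\leq j\leq-1$. By the second triangle in \eqref{eq:tri}, the map
\[
\Hom(\Cone(g),\Sigma^jQ)\to H^{j-1}Q(A)
\]
is bijective. Composing its inverse with restriction to $C$, we obtain a map
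\[
\partial_\xi\colon H^{j-1}Q(A)\to H^jQ(C)
\]
whose image is the kernel of $H^jQ(g)$. It is natural with respect to morphisms of conflations. So it depends only on $\delta=[\xi]$, and
\[
\partial_{a_*\delta}(z)=\partial_\delta(za),\qquad\partial_{c^*\delta}(z)=\partial_\delta(z)c .
\]
The second formula says that $\delta\mapsto\partial_\delta(z)$ is a natural transformation between additive functors, so it is additive. We get a morphism $H^{j-1}Q\otimes_\C\EE\to H^jQ$. It is surjective because $H^jQ$ is effaceable. Iterating, we obtain surjections
\[
H^{j-d}Q\otimes_\C\EE^d\longrightarrow H^jQ\qquad(d-m\leq j\leq-1).
\]
But $M\otimes_\C\EE^d=0$ for each effaceable $M$. Indeed, let $z\in M(A)$ and $\varepsilon\in\EE^d(C,A)$, and choose a deflation $e$ with $ze=0$. Then $\varepsilon=e_*\varepsilon'$ for some $\varepsilon'$, by \S\ref{sub:extri}, and $z\otimes\varepsilon=ze\otimes\varepsilon'=0$.

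So $H^jQ=0$ for $d-m\leq j\leq-1$, and in particular $H^{-1}Q=0$. As $\Hom(T_\xi,Q)=0$, we deduce from \eqref{eq:tri} that $\Hom(\Cone(g),Q)=0$. Hence $H^0Q(g)$ is injective for each deflation $g$. Since $H^0Q$ is effaceable, it vanishes.
\end{proof}

Let $\A\to\A'$ be a dg functor which is the identity on objects and on $H^0$, where $\A'$ also vanishes in positive degrees. Let $\N\subset\D(\A')$ consist of the dg modules with effaceable cohomology.

We use the following theorem \cite[\S7]{Kra}. If a cohomological functor from a compactly generated triangulated category to a Grothendieck category preserves coproducts, then the objects all of whose shifts it kills form the kernel of a Bousfield localization. We apply it to $H^0$, followed by the quotient of $\Mod\C$ by the effaceable modules. Thus each $M\in\D(\A')$ has a morphism $M\to LM$ with cone in $\N$ and $\Hom(\N,LM)=0$, and
\[
\Hom_{\D(\A')/\N}(X,\Sigma^jM)=H^j(LM)(X)\qquad(X\in\A').
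\]

\begin{proposition}\label{prop:step}
Let $d+1\leq m\leq n$. Suppose that $\A'$ has cohomology in degrees $>-n$. Suppose also that the conflations of $\A$ become left exact to order $n$ and right exact to order $m$ in $\A'$. Then, for each object $Y$:
\begin{itemize}
\item[a)] $LY\in\D^{>-n}$;
\item[b)] $\Hom(T_\xi,\Sigma^j\tau_{\leq0}LY)=0$ for all conflations $\xi$ and all $j\leq1$;
\item[c)] the cone of $Y\to\tau_{\leq0}LY$ lies in $\D^{<d-m}$. In particular, this morphism is bijective on $H^j$ for $j>d-m$.
\end{itemize}
\end{proposition}
\begin{proof}
a) The truncation $\tau_{\leq-n}LY$ has effaceable cohomology. So its canonical morphism to $LY$ is zero, and it vanishes.

b) We have $\df\xi\in\N$, and the fibre of $T_\xi\to\df\xi$ lies in $\D^{\leq-n-1}$. With a), this gives
\begin{equation}\label{eq:local}
\Hom(T_\xi,\Sigma^jLY)=0\qquad(j\leq1).
\end{equation}
As $T_\xi\in\D^{\leq0}$, we also have $\Hom(T_\xi,\Sigma^{j-1}\tau_{\geq1}LY)=0$ for $j\leq1$. The assertion follows.

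c) Let $Q$ be the cone of $Y\to LY$. By \eqref{eq:local} and right exactness to order $m$, we have $\Hom(T_\xi,\Sigma^jQ)=0$ for $1-m\leq j\leq0$. We apply Lemma~\ref{lem:vanish} to the restriction of $Q$ to $\A$. The cone in question is $\tau_{\leq0}Q$.
\end{proof}

\subsection{The general bound}
We apply Proposition~\ref{prop:step} once in each variable, losing $d$ degrees each time.

\begin{theorem}\label{thm:B1}
Suppose that $n\geq2d+1$. Then there are an exact dg category $\B$ with cohomology in degrees $(-n,0]$ and a quasi-functor $\A\to\B$ which induces an equivalence of extriangulated categories. It is bijective on $H^j$ of the morphism complexes for $2d-n<j\leq0$.
\end{theorem}
\begin{proof}
Put $\A_0=\tau_{>-n}\A$. By Example~\ref{ex:basic}~b), Proposition~\ref{prop:step} applies to $\A_0$ with $m=n$. Let $\A_1$ be the connective cover of the full dg subcategory on the representables in the dg quotient $\D_{dg}(\A_0)/\N$. Thus
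\[
\A_1(X,Y)\simeq(\tau_{\leq0}LY)(X).
\]
By a), $\A_1$ has cohomology in degrees $>-n$. By b), the conflations are right exact to order $\infty$ in $\A_1$. By c), the functor $\A_0\to\A_1$ is bijective on $H^j$ for $j>d-n$, and the induced maps of total complexes have their cones in degrees $<d-n$. These maps are therefore surjective on $H^i$ for $i\geq d-n$. So the conflations are left exact to order $n-d$ in $\A_1$.

Since $n-d\geq d+1$, Proposition~\ref{prop:step} applies to $\A^{\op}\to\A_1^{\op}$ with $m=n-d$. Let $\T$ be the pretriangulated dg category $(\D_{dg}(\A_1^{\op})/\N)^{\op}$, and let $\Phi\colon\A\to\T$ be the canonical quasi-functor. Then $\Phi$ is bijective on $H^j$ for $2d-n<j\leq0$. In particular, $H^0\Phi$ is fully faithful. Moreover, $\T(\Phi X,\Phi Y)$ has cohomology in degrees $>-n$. The left $\C$-module $\Hom(\Phi X,\Sigma\Phi-)$ is effaceable, because it equals $H^1$ of the cone of $X\to LX$ in $\D(\A_1^{\op})$.

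For a conflation $\xi$, the total complex of its opposite in $\A_1^{\op}$ has $\df^\vee\xi$ as its only cohomology. So it lies in $\N$. Hence $\Cone(\Phi f)\to\Phi C$ is invertible in $H^0(\T)$, and we obtain a distinguished triangle
\[
\Phi A\to\Phi B\to\Phi C\xto{\gamma(\xi)}\Sigma\Phi A
\]
which is natural in $\xi$. This defines a natural, hence additive, map
\[
\gamma\colon\EE(C,A)\to\Hom(\Phi C,\Sigma\Phi A).
\]
If $\gamma(\xi)=0$, then $\Phi g$ splits. So $g$ splits and $[\xi]=0$. Next, each $e\colon\Phi X\to\Sigma\Phi A$ is killed by the inflation of some conflation $\xi$ starting at $A$. Then $e=\gamma(\xi)\Phi(c)=\gamma(c^*[\xi])$ for some $c\colon X\to C$. So $\gamma$ is bijective.

Thus $\Phi$ identifies $\C$ with an extension-closed subcategory of $H^0(\T)$. We let $\B$ be the connective cover of the full dg subcategory of $\T$ on the objects $\Phi X$.
\end{proof}

\begin{corollary}\label{cor:amplitude}
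Each algebraic extriangulated category of global dimension at most $d$ is the homotopy category of an exact dg category with cohomology in degrees $[-2d,0]$. The bound $2d$ is optimal.
\end{corollary}
\begin{proof}
For the first assertion, regard an exact dg enhancement as one of order $2d+1$ and apply Theorem~\ref{thm:B1}.

For the second, let $R=k[\varepsilon]/(\varepsilon^2)$ with $|\varepsilon|=-d$, and let $\Pc\subset\D(R)$ consist of the finite direct sums of copies of $R$. The subcategory $\C=\Pc*\Sigma\Pc*\cdots*\Sigma^d\Pc$ is extension-closed, and each of its objects has a resolution of length at most $d$ by the projectives in $\Pc$. It contains the conflations $\Sigma^iR\to0\to\Sigma^{i+1}R$ for $0\leq i<d$. In any exact dg enhancement $\B$, their homotopy exactness gives
\[
H^{-2d}\B(R,\Sigma^dR)\cong H^{-d}\B(R,R)\cong\C(\Sigma^dR,R)=k.\qedhere
\]
\end{proof}

\subsection{Enough projectives}
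\begin{theorem}\label{thm:B2}
If $n\geq d+1$ and $\C$ has enough projectives or enough injectives, then $\C$ is algebraic.
\end{theorem}
\begin{proof}
By duality, we may assume that there are enough projectives. Let $\Pc$ be the full dg subcategory of $\A_0=\tau_{>-n}\A$ on the projectives. A $\C$-module is effaceable if and only if it vanishes on $\Pc$. So restriction, written $M\mapsto\overline M$, identifies $\D(\A_0)/\N$ with $\D(\Pc)$. By Proposition~\ref{prop:step} with $m=n$, the functor $\C\to\D(\Pc)$, $X\mapsto\overline X$, is fully faithful.

Call a morphism of $\D(\Pc)$ \emph{$n$-connected} if its cone lies in $\D^{\leq-n-1}$. For a conflation $\xi$, put $K_\xi=\Cone(\overline f)$. Since $\overline{T_\xi}\in\D^{\leq-n-1}$, the morphism $K_\xi\to\overline C$ is $n$-connected. Let $\mathcal W$ be the class of objects $U$ with $\Hom(U,\D^{\leq-d-1})=0$. It is closed under extensions. As $n\geq d+1$, we have:
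\begin{itemize}
\item[$(*)$] for $U\in\mathcal W$, the functor $\Hom(U,-)$ inverts $n$-connected morphisms.
\end{itemize}

\smallskip\noindent\emph{Step 1: lifting objects.}
A \emph{lift} of $C\in\C$ is an $n$-connected morphism $\widetilde C\to\overline C$ with $\widetilde C\in\mathcal W$. By $(*)$, it is unique up to a unique isomorphism. We construct a lift in $\Pc*\Sigma\Pc*\cdots*\Sigma^e\Pc$ by induction on the projective dimension $e\leq d$ of $C$.

If $e=0$, put $\widetilde C=\overline C$ and $\xi_C=(0\to C\xto1C)$. Otherwise, choose a conflation $\xi_C=(C_1\to P\to C)$ with $P$ projective and $C_1$ of projective dimension $e-1$. Put $\widetilde C=\Cone(\widetilde{C_1}\to\overline P)$. In both cases we have $n$-connected morphisms $\widetilde C\to K_{\xi_C}\to\overline C$.

Since $\overline X=\tau_{>-n}\widetilde X$, property $(*)$ gives
\[
\Hom(\widetilde X,\widetilde Y)=\Hom(\widetilde X,\overline Y)=\Hom(\overline X,\overline Y)=\C(X,Y).
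\]
So $X\mapsto\widetilde X$ is a fully faithful additive functor.

\smallskip\noindent\emph{Step 2: lifting conflations.}
Let $\xi$ be a conflation. By $(*)$, the morphism $\widetilde C\to\overline C$ lifts uniquely to $\kappa\colon\widetilde C\to K_\xi$. We claim that $\kappa$ is $n$-connected. Since the middle term of $\xi_C$ is projective, there is a morphism $\varphi\colon\xi_C\to\xi$ with ends $(a,1)$. By uniqueness, $\kappa$ is the composite $\widetilde C\to K_{\xi_C}\to K_\xi$. By Lemma~\ref{lem:square}, the cone of the second morphism is the restriction of the total complex of a conflation. So it lies in $\D^{\leq-n-1}$, which proves the claim.

By $(*)$, the composite $\widetilde C\to K_\xi\to\Sigma\overline A$ lifts uniquely to $\gamma(\xi)\colon\widetilde C\to\Sigma\widetilde A$, naturally in $\xi$. Complete $\gamma(\xi)$ to a triangle and choose a morphism of triangles
\[
\begin{array}{ccccccc}
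\widetilde A&\to&U&\to&\widetilde C&\xto{\gamma(\xi)}&\Sigma\widetilde A\\
\downarrow&&\downarrow&&\ \downarrow{\scriptstyle\kappa}&&\downarrow\\
\overline A&\to&\overline B&\to&K_\xi&\longrightarrow&\Sigma\overline A.
\end{array}
\]
Then $U\in\mathcal W$, and $U\to\overline B$ is $n$-connected by the five lemma. So $U$ is a lift of $B$, and the first two morphisms of the top row are $\widetilde f$ and $\widetilde g$.

\smallskip\noindent\emph{Step 3: extensions.}
We have $\EE(P,A)=0$ and $\Hom(\widetilde P,\Sigma\widetilde A)=0$. So $\xi_C$ and its triangle identify both $\EE(C,A)$ and $\Hom(\widetilde C,\Sigma\widetilde A)$ with the cokernel of $\C(P,A)\to\C(C_1,A)$. By naturality, these identifications are compatible with $\gamma$. Hence $\gamma$ is bijective, and $\C$ is equivalent to an extension-closed subcategory of $\D(\Pc)$.
\end{proof}

\section{Examples}\label{sec:ex}

Let $k$ be a field, let $p,q\geq0$, and put $n=p+q\geq1$. We glue two abelian categories along a bimodule which is exact to order $n$. The bimodule contains an element which lifts along each member of a certain inverse system, but not compatibly. An enhancement would provide compatible lifts.

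\subsection{Representations of face posets}
Let $\Lambda$ be the ordinal $\omega_{n+1}$. For $r\geq0$, let $\Pi_r$ be the set of partial functions $\sigma$ from $\{1,\dots,r\}$ to $\Lambda$, ordered by extension. Write $|\sigma|$ for the size of the domain of $\sigma$. The least element is $\emptyset$, and $\Pi_p\times\Pi_q=\Pi_n$.

Let $\E_r$ be the abelian category of functors from $\Pi_r$ to vector spaces which have finite total dimension. Its simple objects are denoted by $S_\sigma$. The external tensor product $\boxtimes\colon\E_p\times\E_q\to\E_n$ is exact in each variable.

For a finite, non-empty, downward closed $\Gamma\subset\Pi_r$, let $P_\Gamma$ be the quotient of the constant functor $k$ which is $k$ on $\Gamma$ and $0$ elsewhere. Then $\Hom(P_\Gamma,Z)$ consists of the elements of $Z_\emptyset$ which vanish outside $\Gamma$. In particular,
\begin{equation}\label{eq:rigid}
\Hom(P_\Gamma,P_{\Gamma'})\xto{\ \sim\ }\Hom(P_\Gamma,S_\emptyset)=k\qquad\text{for }\Gamma'\subset\Gamma .
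\end{equation}
Put $\langle\sigma\rangle=\{\tau\leq\sigma\}$ and $\partial\sigma=\{\tau<\sigma\}$. The object $P_{\langle\sigma\rangle}$ is the injective hull of $S_\sigma$. The cube formed by the $P_{\langle\tau\rangle}$, $\tau\leq\sigma$, is a minimal injective resolution of $S_\sigma$, of length $|\sigma|$. So $\E_r$ has enough injectives and global dimension $r$.

Let $I$ be the directed set of finite non-empty subsets of $\Lambda$. For $\alpha\in I$, let $\Pi_{r,\alpha}$ consist of the $\sigma$ with values in $\alpha$, and put $P_\alpha=P_{\Pi_{r,\alpha}}$. The $P_\alpha$ form an inverse system over $I$, and $P_\alpha\boxtimes P_\alpha=P_\alpha$. The exact functor $V(Z)=Z_\emptyset$ satisfies
\begin{equation}\label{eq:V}
V=\varinjlim_\alpha\Hom(P_\alpha,-).
\end{equation}

\subsection{A functor which is exact to order $n$}
We use two results of Mitchell \cite{Mit}. First, over a directed set of cofinality $\aleph_s$, with $s$ finite, there is an inverse system of $k$-modules with $\varprojlim^{s+1}\neq0$. Second, derived limits are unchanged by restriction along a cofinal map of directed sets.

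Choose a system $G$ over $\Lambda$ with $\varprojlim^{n+2}G\neq0$. Embed it in the injective system $\lambda\mapsto\prod_{\nu\leq\lambda}G_\nu$, and let $E$ be the quotient. Then $E$ has surjective transition maps, and $\varprojlim^{n+1}E\neq0$.

Let $Z\in\E_n$ be supported in $\Pi_{n,\alpha}$. For $\sigma\in\Pi_{n,\alpha}$, let $\mu(\sigma)$ be the least value of $\sigma$, with the convention $\mu(\emptyset)=\max\alpha$. Since $\mu$ reverses the order, $\sigma\mapsto E_{\mu(\sigma)}$ is a functor on $\Pi_{n,\alpha}$. Define a complex $F_\alpha(Z)$ in degrees $[-n,0]$ by
\[
F_\alpha(Z)^{j-n}=\bigoplus_{\sigma\in\Pi_{n,\alpha},\ |\sigma|=j}Z_\sigma\otimes E_{\mu(\sigma)},
\]
with the simplicial coboundary. The functor $F_\alpha$ is exact. Only the term in degree $-n$ depends on $\alpha$, and its image does not, because $E$ has surjective transition maps. So
\[
W_0(Z)=\tau_{>-n}F_\alpha(Z)
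\]
is independent of $\alpha$. It defines a left dg $\E_n$-module. Put $N_\alpha=H^0W_0(P_\alpha)$.

\begin{lemma}\label{lem:lim}
The complex $W_0(P_\alpha)$ has cohomology only in degree $0$, and $\varprojlim^1_IN_\alpha\neq0$.
\end{lemma}
\begin{proof}
Fix $\alpha$. The finitely many surjections between the $E_\lambda$, $\lambda\in\alpha$, can be split. This gives $E_\lambda=\bigoplus_{\nu\in\alpha,\,\nu\leq\lambda}E'_\nu$, with the projections as transition maps. Put $\alpha_\nu=\{\lambda\in\alpha\mid\lambda\geq\nu\}$. Then
\[
F_\alpha(P_\alpha)\cong\bigoplus_{\nu\in\alpha}E'_\nu\otimes\bigl(k\to k^{\alpha_\nu}\bigr)^{\otimes n},
\]
where the diagonal map $k\to k^{\alpha_\nu}$ sits in degrees $-1$ and $0$. It is injective, so the cohomology is concentrated in degree $0$. This proves the first assertion. It also gives an exact sequence of inverse systems over $I$
\[
0\to E_{\max\alpha}\to J^1_\alpha\to\cdots\to J^n_\alpha\to N_\alpha\to0,\qquad
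J^j_\alpha=\prod_{\sigma\in\Pi_{n,\alpha},\ |\sigma|=j}E_{\mu(\sigma)} .
\]
The system $J^j$ is the product, over all $\sigma\in\Pi_n$ with $|\sigma|=j$, of the systems equal to $E_{\mu(\sigma)}$ when $\alpha$ contains the values of $\sigma$ and to $0$ otherwise. These are coinduced, so $J^j$ is injective. As $\max\colon I\to\Lambda$ is cofinal, we get $\varprojlim^1_IN_\alpha\cong\varprojlim^{n+1}_\Lambda E\neq0$.
\end{proof}

Evaluation on the system $(P_\alpha)$ is a functor from left dg $\E_n$-modules to complexes of inverse systems. Its derived left adjoint takes the constant system $k$ to $V$, by \eqref{eq:V}. Hence evaluation induces an isomorphism
\[
\Hom(V,\Sigma W_0)\xto{\ \sim\ }\Ext^1\bigl(k,(N_\alpha)\bigr)=\varprojlim{}^1N_\alpha .
\]
Choose $\theta\neq0$ in this group. Let $W$ be the fibre of $\theta$, represented by a dg module which vanishes in positive degrees. It has the following two properties.
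\begin{itemize}
\item[(W1)] The surjection of inverse systems $H^0W(P_\alpha)\to V(P_\alpha)=k$ does not split.
\item[(W2)] For each short exact sequence $Z'\to Z\to Z''$ in $\E_n$, the total complex of $W(Z')\to W(Z)\to W(Z'')$ has cohomology only in degrees $\leq-n-1$. Here the last term is placed in position $0$.
\end{itemize}
Property (W1) holds because $\theta$ is the class of this extension. For (W2), note that the total complexes for $V$ and $F_\alpha$ are acyclic, and that the kernel of $F_\alpha\to W_0$ has cohomology in degrees $\leq-n$.

\subsection{The category $\C_{p,q}$}
Put $\E=\E_p^{\op}\times\E_q$. We regard $W$ as a dg $\E$-bimodule, whose value on the pair $((X,Y),(X',Y'))$ is $W(X\boxtimes Y')$. Let $\A=\E\oplus W$ be the trivial square-zero extension, and put
\[
\C_{p,q}=H^0(\A)=\E\oplus H^0W .
\]
Let $\Sc$ be the class of h-complexes in $\A$ which are isomorphic to short exact sequences of $\E$.

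\begin{lemma}\label{lem:order}
The class $\Sc$ is an exact structure of order $n$. The category $\C_{p,q}$ is extriangulated with $\EE=\Ext^1_\E$, on which $H^0W$ acts by zero.
\end{lemma}
\begin{proof}
By (W2), the members of $\Sc$ are exact to order $n$. Axiom (E0) is clear. Again by (W2), if $g_0\colon B\to C$ is an epimorphism of $\E$, then each $w\in H^0W$ with target $C$ has the form $g_0w'$ with $w'\in H^0W$. Then $g_0+w=g_0(1+w')$, where $1+w'$ is invertible. So the deflations are the morphisms whose component in $\E$ is an epimorphism. With the dual statement, this gives (E1).

For (E2), let $\xi$ be a short exact sequence of $\E$ with epimorphism $g_0$, and write $c=c_0+g_0w'$ with $c_0$ in $\E$. The pullback along $c_0$ maps to $\xi$ with ends $(1,c_0)$. By (H2), it also maps to $\xi$ with ends $(1,c)$. Axiom (E2$^{\op}$) is dual.

Let $n\geq2$, so that Theorem~\ref{thm:A} applies. The inclusion $\E\to\A$ and the projection $\A\to\E$ preserve conflations. So $\Ext^1_\E\to\EE$ is injective. We have just seen that $H^0W$ acts by zero on its image. The map is surjective, since each conflation is isomorphic to one of $\E$.

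Let $n=1$. On the objects of $\E_n$ supported in $\Pi_{n,\alpha}$, the functor $V$ is represented by $P_\alpha$. There $\theta$ restricts to zero, so that $H^0W\cong H^0(V\oplus F_\alpha)$. The functor $V\oplus F_\alpha$ satisfies (W2) for every order. By the argument above, the full subcategory of $\C_{p,q}$ on the pairs $(X,Y)$ supported in $\Pi_{p,\alpha}$ and $\Pi_{q,\alpha}$ is extriangulated as stated. The category $\C_{p,q}$ is the directed union of these extension-closed subcategories. Each axiom involves finitely many objects, so it holds in $\C_{p,q}$.
\end{proof}

\begin{theorem}\label{thm:C}
The category $\C_{p,q}$ has all the properties listed in Theorem~C.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:order}, it has an enhancement of order $n$, and $\EE^r=\Ext^r_\E$ for $r\geq1$. So its global dimension is $\max(p,q)$. It has enough injectives if $p=0$ and enough projectives if $q=0$, because $\E$ does.

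Suppose that $\C_{p,q}$ is an extension-closed subcategory of the homotopy category of a stable $\infty$-category $\T$. Write $X^\circ=(X,0)$ and $Y=(0,Y)$. These objects form full subcategories $\E_p^{\op}$ and $\E_q$, and
\[
\C_{p,q}(X^\circ,Y)=H^0W(X\boxtimes Y),\qquad\EE(X^\circ,Y)=0 .
\]

\smallskip\noindent\emph{Claim.} There is a functor $\widetilde P\colon\Pi_q^{\op}\to\T$ with $\widetilde P_\emptyset=S_\emptyset$ and with the following property. For each finite, non-empty, downward closed $\Gamma$, the limit $\widetilde P_\Gamma=\lim_{\sigma\in\Gamma}\widetilde P_\sigma$ is isomorphic to $P_\Gamma$ over $S_\emptyset$ in the homotopy category.

\smallskip
By \eqref{eq:rigid}, such isomorphisms are automatically compatible with the inclusions $\Gamma'\subset\Gamma$. We argue by induction on $|\sigma|$. To extend $\widetilde P$ to the elements $\sigma$ of the next size, it suffices to give, for each of them, an object with a morphism to $\widetilde P_{\partial\sigma}$. We take a lift of the epimorphism $P_{\langle\sigma\rangle}\to P_{\partial\sigma}\cong\widetilde P_{\partial\sigma}$. Its fibre is $S_\sigma$.

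Now let $\Gamma=\Gamma'\sqcup\{\sigma\}$ with $\sigma$ maximal, and assume the property for $\Gamma'$. Then
\[
\widetilde P_\Gamma=\widetilde P_{\Gamma'}\times_{\widetilde P_{\partial\sigma}}\widetilde P_\sigma .
\]
So $S_\sigma\to\widetilde P_\Gamma\to P_{\Gamma'}$ realizes the pullback of $S_\sigma\to P_{\langle\sigma\rangle}\to P_{\partial\sigma}$ along $P_{\Gamma'}\to P_{\partial\sigma}$. This pullback is the short exact sequence $S_\sigma\to P_\Gamma\to P_{\Gamma'}$. The claim follows.

Dually, there is a functor $\widetilde P^\circ\colon\Pi_p\to\T$ whose colimits $\widetilde P^\circ_\Gamma$ are isomorphic to the $P_\Gamma^\circ$. The mapping spectra
\[
M(\sigma,\tau)=\map_\T(\widetilde P^\circ_\sigma,\widetilde P_\tau)
\]
form a diagram on $(\Pi_p\times\Pi_q)^{\op}=\Pi_n^{\op}$. The map from $M(\sigma,\tau)$ to the limit over the strictly smaller pairs has fibre $\map_\T(S^\circ_\sigma,S_\tau)$. This spectrum has
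\[
\pi_{-1}=\EE(S^\circ_\sigma,S_\tau)=0 .
\]
Let $M_j$ be the limit of $M$ over the elements of size at most $j$. The fibre of $M_j\to M_{j-1}$ is a product of these spectra, so this map is surjective on $\pi_0$. Hence
\[
\pi_0M_n\longrightarrow\pi_0M_0=H^0W(S_\emptyset)
\]
is surjective. Choose $z\in\pi_0M_n$ whose image in $V(S_\emptyset)=k$ is $1$. Its restrictions to the $\Pi_{n,\alpha}$ are compatible elements of
\[
\pi_0\map_\T\bigl(\widetilde P^\circ_{\Pi_{p,\alpha}},\widetilde P_{\Pi_{q,\alpha}}\bigr)=H^0W(P_\alpha).
\]
They map to $1\in V(P_\alpha)$, which contradicts (W1).

Finally, the dg nerve of a pretriangulated dg category is stable. By \S\ref{sub:extri}, it follows that $\C_{p,q}$ is not algebraic over any base ring.
\end{proof}

\end{document}
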